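\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbf{N}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\C}{\mathbf{C}}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator*{\Res}{Res}

\begin{document}
\title[Unimodality of $q$-Fibonomial coefficients]{Unimodality of $q$-Fibonomial coefficients and representations of $\SL_2(\C)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F_k$ be the $k$th Fibonacci number and let $[k]=1+q+\cdots+q^{k-1}$. We prove the conjecture of Bergeron, Ceballos and K\"ustner that the $q$-Fibonomial coefficient $\prod_{i=1}^n [F_{m+i}]/[F_i]$ is unimodal for all $m$ and $n$. Equivalently, it is a character of $\SL_2(\C)$. This was previously known when $\min(m,n)\le 3$. We determine exactly when the unimodality is strict, and we classify the unimodal analogues for all Lucas sequences with coprime positive parameters. We also show that the Lucas analogues of the Hook Content Formula and of the rational $q$-Catalan numbers of Weyl groups have non-negative coefficients. The proofs use difference multisets and evaluations at roots of unity, and need no computer calculation.
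\end{abstract}

\maketitle

\section{Introduction}

Let $E$ be the natural representation of $\SL_2(\C)$ and let $[k]=(1-q^k)/(1-q)$. Up to a shift, the Gaussian polynomial $\prod_{i=1}^n [m+i]/[i]$ is the character of $\Sym^n\Sym^m E$. This explains Sylvester's theorem \cite{Sylvester} that its coefficients first rise and then fall. In \cite{BCK}, Bergeron, Ceballos and K\"ustner replaced each integer in this product with the corresponding Fibonacci number, where $F_1=F_2=1$, to obtain the \emph{$q$-Fibonomial coefficient}
\begin{equation}\label{eq:P}
P_{m,n}(q)=\frac{[F_{m+1}][F_{m+2}]\cdots[F_{m+n}]}{[F_1][F_2]\cdots[F_n]}.
\end{equation}
They showed that $P_{m,n}$ is a polynomial with non-negative coefficients and conjectured that it is unimodal. No Schur functor is known to lie behind~\eqref{eq:P}. The best result to date, due to Connelly, Ito, Martinez, Shevchenko and Yang \cite[Theorem~1.2]{CIMSY}, proves the conjecture when $\min(m,n)\le 3$. In this article we prove it in full.

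In \S\ref{sec:regular} we use the difference multisets and pyramids of Paget and Wildon \cite{PW}. They encode a quotient of quantum integers by a \emph{difference multiset}, and extract information about the corresponding character of $\SL_2(\C)$ from the greatest elements of this multiset and from roots of unity. Their aim is to decide when two characters are equal. Ours is to decide when a virtual character is a true character. We find that the relation $F_{m+n}=F_{m+n-1}+F_{m+n-2}$ between the three greatest elements gives an exact formula for the multiplicities of the small irreducible representations, and that these multiplicities control all the others.

\subsection*{Main results}
Since $P_{m,n}=P_{n,m}$, we usually take $m\ge n$.

\begin{definition}
Let $P\in\Z[q]$ be \emph{symmetric}, meaning that $P(0)\ne0$ and $P(q)=q^{\deg P}P(q^{-1})$. Set $h(P)=(\deg P+1)/2$ and, for $j\in\Z$, let $\delta_j(P)$ be the coefficient of $q^j$ in $(1-q)P$. We say that $P$ is \emph{unimodal} if $\delta_j(P)\ge0$ for $0\le j<h(P)$, and \emph{strictly unimodal} if all these inequalities are strict.
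\end{definition}

\begin{theorem}\label{thm:main}
Let $m\ge n\ge1$. Then $P_{m,n}$ is unimodal. It is strictly unimodal if and only if either $m\le2$, or $n\ge4$ and $m\ge5$.
\end{theorem}

In the language of representations this gives a Fibonacci counterpart of $\Sym^n\Sym^mE$.

\begin{corollary}\label{cor:rep}
Let $m$, $n\in\N$. There is a representation $V_{m,n}$ of $\SL_2(\C)$, unique up to isomorphism, such that
\[ V_{m,n}\otimes\bigotimes_{i=1}^n\Sym^{F_i-1}E\;\cong\;\bigotimes_{i=1}^n\Sym^{F_{m+i}-1}E. \]
It satisfies Hermite reciprocity, $V_{m,n}\cong V_{n,m}$. If $m,n\ge4$ and $(m,n)\ne(4,4)$ then $V_{m,n}$ contains $\Sym^rE$ whenever $0\le r\le\deg P_{m,n}$ and $r\equiv\deg P_{m,n}$ mod $2$.
\end{corollary}

Our second theorem shows that the small irreducible representations occur almost exactly in proportion to their dimensions.

\begin{theorem}\label{thm:mult}
Let $m\ge n\ge7$ and let $N=m+n$. If $0\le r\le F_{N-4}$ and $r\equiv\deg P_{m,n}$ mod $2$ then the multiplicity of $\Sym^rE$ in $V_{m,n}$ is
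\[ (1+\vartheta)\,\frac{(r+1)\dim V_{m,n}}{2F_NF_{N-1}F_{N-2}},\quad\text{where }
|\vartheta|\le 3F_{n-1}^2\Bigl(\frac{2}{F_m}\Bigr)^{n-2-\lfloor n/3\rfloor}<1. \]
\end{theorem}

Given $s$, $t\in\N$, the \emph{Lucas sequence} $U$ with parameters $s$ and $t$ is defined by $U_0=0$, $U_1=1$ and $U_{k+1}=sU_k+tU_{k-1}$. Let $P^U_{m,n}$ be defined as in~\eqref{eq:P}, with $U$ in place of $F$. Positivity holds for all these sequences, and for many more products.

\begin{theorem}\label{thm:positive}
Let $U$ be a Lucas sequence. Each of the following is a polynomial with non-negative integer coefficients:
\begin{itemize}
\item[(i)] $\prod_{(i,j)\in\lambda}[U_{\ell+1+j-i}]/[U_{h_{(i,j)}}]$, where $\lambda$ is a partition with at most $\ell+1$ parts and $h_{(i,j)}$ is the hook length of its box $(i,j)$;
\item[(ii)] $P^U_{m,n}\,[U_{\gcd(m,n)}]/[U_{m+n}]$, where $m$, $n\in\N$;
\item[(iii)] $\prod_i[U_{a+e_i}]/[U_{e_i+1}]$, where the $e_i$ are the exponents of an irreducible Weyl group and $a\in\N$ is coprime to its Coxeter number.
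\end{itemize}
\end{theorem}

For rectangular $\lambda$, the product in (i) is the Lucas analogue of MacMahon's generating function for plane partitions in a box. For the Fibonacci sequence, (ii) and (iii) include the rational and Coxeter $q$-Fibo-Catalan numbers of \cite{BCK}, whose positivity was left open there.

Unimodality, in contrast, depends on the sequence.

\begin{theorem}\label{thm:Lucas}
Let $U$ be the Lucas sequence with coprime parameters $s$, $t\in\N$, and let $m$, $n\in\N$. Then $P^U_{m,n}$ is unimodal if and only if $s=t=1$ or $U_{\gcd(m,n)}=1$.
\end{theorem}

\begin{example}\label{ex:ex}
The coefficients of $P_{3,3}=[3][5][8]/[2]$ are
\[ 1,2,4,5,7,7,8,7,7,5,4,2,1. \]
This sequence is unimodal but not strictly so, as Theorem~\ref{thm:main} requires. For the Pell numbers, given by $s=2$ and $t=1$, the coefficients of $P^U_{2,2}=[5][12]/[2]$ begin $1,1,2,2,3,2,3$, in agreement with Theorem~\ref{thm:Lucas}. Finally take $U=F$, $\lambda=(3,2,1)$ and $\ell=3$ in Theorem~\ref{thm:positive}(i). The product is $[3]^2[8]/[2]$, with coefficients
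\[ 1,2,4,4,5,4,5,4,4,2,1. \]
Thus the Fibonacci analogue of a character of $\SL_2(\C)$ need not be a character, and Theorem~\ref{thm:main} is not a formal consequence of Sylvester's theorem.
\end{example}

\subsection{Outline}
We finish the introduction with the smallest new case of Theorem~\ref{thm:main} and an account of earlier work. Standard facts are collected in \S\ref{sec:background}. In \S\ref{sec:central} we reduce Theorem~\ref{thm:main} to $F_n$ central coefficients, and express these as a linear main term plus a sum over roots of unity. This sum is bounded in \S\ref{sec:poles}. Theorems~\ref{thm:main} and~\ref{thm:mult} then follow in \S\ref{sec:unimodal}. Theorem~\ref{thm:positive} is proved in \S\ref{sec:regular}, which depends only on \S\ref{sec:background}, and Theorem~\ref{thm:Lucas} in \S\ref{sec:Lucas}.

\subsection{The smallest new case}\label{subsec:44}
The polynomial $P_{4,4}$ has degree $40$, and
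\[ (1-q)P_{4,4}=(1-q^8)(1-q^{13})(1-q^{21})R,\quad\text{where } R=\frac{1-q^5}{(1-q)(1-q^2)(1-q^3)}. \]
The coefficients $R_0,\ldots,R_5$ of $R$ are $1,1,2,3,4,4$, and $R_{j+6}=R_j+5$ for $j\ge0$. For $j\le20$ we have $\delta_j(P_{4,4})=R_j-R_{j-8}-R_{j-13}$. Hence
\[ \delta_{18}=16-9-4=3,\quad \delta_{19}=16-9-6=1,\quad \delta_{20}=17-11-6=0. \]
By Corollary~\ref{cor:reduce} below, these three values and the unimodality of $P_{4,3}$ imply that $P_{4,4}$ is unimodal. The last value shows that $V_{4,4}$ has no non-zero invariants. The general proof has the same shape: after the three greatest factors are removed, the remaining series has coefficients that are eventually linear up to a periodic error.

\subsection{Literature on Fibonomial coefficients and unimodality}
Generalized binomial coefficients of this kind, at $q=1$, go back to Lucas \cite{Lucas}. Sagan and Savage \cite{SS} interpreted them by tilings, and \cite{BCK} gives weights on these tilings with generating function $P_{m,n}$. Lucas analogues of Catalan numbers at $q=1$ are studied, as polynomials in $s$ and $t$, in \cite{BCMS} and \cite{ST}. The second part of Theorem~\ref{thm:main} is the analogue of the strict unimodality theorem of Pak and Panova \cite{PP} for Gaussian polynomials. Almkvist's unimodality conjecture, which concerns another quotient of quantum integers, was recently proved by estimating Fourier integrals \cite{MSZ}. In our case the Fibonacci recurrence allows a finite sum to be used instead.

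Lemma~\ref{lemma:reduce} develops an idea used by Andrews \cite{Andrews} to prove the Gaussian version of Theorem~\ref{thm:positive}(ii): one sums the first differences of a unimodal polynomial along residue classes. Splitting a partition function into one term for each pole is Sylvester's method of waves.

Quotients of quantum integers that are Hilbert series of complete intersections are studied by Billey and Swanson \cite{BS}. Yang and Zhong \cite{YZ} recently used such series to prove a positivity conjecture of Gatzweiler and Krattenthaler. Feigin, Frenkel and Rybnikov \cite{FFR} obtained a complete intersection structure on each irreducible representation of a simple Lie algebra, and Proposition~\ref{prop:pyramid} is an elementary version of their construction in type $A$. Our contribution in \S\ref{sec:regular} is the observation that this source of positivity passes to Lucas analogues.

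\section{Background}\label{sec:background}

\subsection{Representations of $\SL_2(\C)$}\label{subsec:reps}
A finite-dimensional polynomial representation of $\SL_2(\C)$ is a direct sum of symmetric powers of $E$, and is determined by its character. On the diagonal matrix with entries $q^{-1/2}$ and $q^{1/2}$, the character of $\Sym^rE$ takes the value $q^{-r/2}[r+1]$. If $P$ is symmetric and $h=h(P)$ then
\begin{equation}\label{eq:anti}
\delta_{2h-j}(P)=-\delta_j(P)\quad\text{for all } j\in\Z,
\end{equation}
and so $P=\sum_{0\le j<h}\delta_j(P)\,q^j[2h-2j]$. Therefore $q^{-(\deg P)/2}P$ is a virtual character, in which $\Sym^rE$ has multiplicity $\delta_j(P)$ when $r+1=2(h-j)$. It is a character if and only if $P$ is unimodal. In particular Corollary~\ref{cor:rep} follows from Theorem~\ref{thm:main}.

\subsection{Difference multisets}
Following \cite[\S3.1]{PW}, given finite multisubsets $X$ and $Z$ of $\N$, we write $X/Z$ for their difference in the free abelian group on $\N$. By \cite[Corollary~3.3]{PW}, the difference multiset $X/Z$ and the rational function $\prod_{x\in X}(q^x-1)/\prod_{z\in Z}(q^z-1)$ determine one another.

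Let $\lambda$ have at most $\ell+1$ parts and set $x_i=\lambda_{\ell+1-i}+i$ for $0\le i\le\ell$. The Schur function $s_\lambda(1,q,\ldots,q^\ell)$ has two product formulae, one using hooks and contents and one using the `pyramid' of differences $x_j-x_i$; see \cite[Theorem~2.12 and Corollary~2.15]{PW}. Comparing them gives
\begin{equation}\label{eq:pyramid}
\frac{\{\ell+1+j-i:(i,j)\in\lambda\}}{\{h_{(i,j)}:(i,j)\in\lambda\}}
=\frac{\{x_j-x_i:0\le i<j\le\ell\}}{\{1^\ell,2^{\ell-1},\ldots,\ell\}},
\end{equation}
where exponents denote multiplicities.

\subsection{Lucas sequences}
Every Lucas sequence satisfies
\begin{equation}\label{eq:add}
U_{i+j}=U_{j+1}U_i+tU_{i-1}U_j\qquad(i\ge1,\ j\ge0).
\end{equation}
If $s$ and $t$ are coprime then, by \cite{Lucas},
\begin{equation}\label{eq:gcd}
\gcd(U_i,U_j)=U_{\gcd(i,j)}.
\end{equation}
For the Fibonacci numbers we also use $F_1+\cdots+F_k=F_{k+2}-1$, Cassini's identity $F_kF_{k-2}-F_{k-1}^2=\pm1$, and the bounds $\frac12\le F_{k-1}/F_k\le\frac23$ for $k\ge3$. The polynomial $P_{m,n}$ is symmetric, and
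\begin{equation}\label{eq:h}
2h(P_{m,n})=F_{m+n+2}-F_{m+2}-F_{n+2}+2.
\end{equation}
(Its polynomiality is proved in \cite{BCK}, and is also the case $\lambda=(n)$, $\ell=m$ of Theorem~\ref{thm:positive}(i).)

\subsection{Coefficients of rational functions}
The \emph{degree} of a rational function is the degree of its numerator minus that of its denominator.

\begin{lemma}\label{lemma:res}
Let $R=\sum_{j\ge0}R_jq^j$ be a rational function of degree $\rho$, and set $R_j=0$ for $j<0$. For every integer $j>\rho$,
\[ R_j=-\sum_\zeta\Res_{q=\zeta}R(q)q^{-j-1}, \]
where the sum is over the poles of $R$. A simple pole $\zeta$ contributes $\alpha_\zeta\zeta^{-j}$, where $\alpha_\zeta=\lim_{q\to\zeta}(1-q/\zeta)R(q)$.
\end{lemma}

\begin{proof}
The function $R(q)q^{-j-1}$ has degree at most $-2$, so its residues in $\C$ sum to zero. Its residue at $0$ is $R_j$.
\end{proof}

\section{The central coefficients}\label{sec:central}

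\subsection{Reduction to the centre}

\begin{lemma}\label{lemma:reduce}
Let $G$ and $P$ be symmetric polynomials such that $[a]P=[A]G$, where $a$, $A\in\N$. Suppose that $G$ is unimodal and $h(G)<A$. Then the minimum of $\delta_j(P)$ over $0\le j<h(P)$ is attained at some $j$ with $j<a$ or $j\ge h(P)-a$.
\end{lemma}

\begin{proof}
Multiplying $[a]P=[A]G$ by $(1-q)^2$ gives
\[ \delta_j(P)-\delta_{j-a}(P)=\delta_j(G)-\delta_{j-A}(G). \]
By~\eqref{eq:anti}, $\delta_i(G)\ge0$ for $i\le h(G)$ and $\delta_i(G)\le0$ for $i\ge h(G)$. If $j\le h(G)$ then $j-A<0$, so the right-hand side is non-negative. If $h(G)<j<h(P)$ then, since $h(P)=h(G)+(A-a)/2$, we have $j-A<h(G)$, so the right-hand side is non-positive. Hence, as $j$ runs through one residue class modulo $a$ in the range $0\le j<h(P)$, the numbers $\delta_j(P)$ weakly increase and then weakly decrease. The least of them is the first or the last.
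\end{proof}

\begin{corollary}\label{cor:reduce}
Let $m\ge n\ge3$, let $h=h(P_{m,n})$, and suppose that $P_{m,n-1}$ is unimodal. If $\delta_j(P_{m,n})\ge0$ whenever $0<h-j\le F_n$ then $P_{m,n}$ is unimodal. If these inequalities are strict then $P_{m,n}$ is strictly unimodal.
\end{corollary}

\begin{proof}
We have $[F_n]P_{m,n}=[F_{m+n}]P_{m,n-1}$. By~\eqref{eq:h}, $2h(P_{m,n-1})\le F_{m+n+1}<2F_{m+n}$, so Lemma~\ref{lemma:reduce} applies. If $0\le j<F_n$ then $j<F_{m+1}$, and so $\delta_j(P_{m,n})$ is the number of partitions of $j$ into the parts $F_2,\ldots,F_n$. This is positive because $F_2=1$.
\end{proof}

\subsection{The three greatest elements}
From here to the end of \S\ref{sec:poles} we fix $m\ge n\ge3$. Write $h=h(P_{m,n})$ and $\delta_j=\delta_j(P_{m,n})$, and set
\[ N=m+n,\quad A=F_N,\quad B=F_{N-1},\quad C=F_{N-2}. \]
Define
\[ R=\sum_jR_jq^j=\frac{\prod_{i=m+1}^{N-3}(1-q^{F_i})}{\prod_{i=2}^n(1-q^{F_i})},\qquad
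\mu=\frac{\prod_{i=m+1}^{N-3}F_i}{\prod_{i=3}^nF_i}=\frac{P_{m,n}(1)}{ABC}. \]
Thus
\begin{equation}\label{eq:PR}
(1-q)P_{m,n}=(1-q^A)(1-q^B)(1-q^C)R.
\end{equation}
Since $A=B+C$, the two terms of degree $A$ cancel in the expansion
\[ (1-q^A)(1-q^B)(1-q^C)=1-q^C-q^B+q^{A+C}+q^{A+B}-q^{2A}. \]
Therefore
\begin{equation}\label{eq:three}
\delta_j=R_j-R_{j-B}-R_{j-C}\quad\text{for } j<A+C.
\end{equation}

Let $\rho$ be the degree of $R$. By~\eqref{eq:PR} we have $h=A+\rho/2$, so~\eqref{eq:h} gives $\rho=F_{N-1}-F_{m+2}-F_{n+2}+2$. Hence
\begin{equation}\label{eq:width}
C-\rho/2=\tfrac12(F_{N-4}+F_{m+2}+F_{n+2}-2)>F_n.
\end{equation}
The function $R$ has a double pole at $1$. Its other poles are simple, by~\eqref{eq:PR}, because $A$, $B$ and $C$ are pairwise coprime. With $\alpha_\zeta$ as in Lemma~\ref{lemma:res}, define
\begin{equation}\label{eq:eps}
\epsilon=\frac1\mu\sum_{\zeta\ne1}\bigl|(1-\zeta)\alpha_\zeta\bigr|\,\bigl|1-\zeta^B-\zeta^C\bigr|,
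\end{equation}
where the sum is over these simple poles.

\begin{proposition}\label{prop:central}
If $j\in\Z$ and $0<h-j<C-\rho/2$ then
\[ |\delta_j-\mu(h-j)|\le\epsilon\mu(h-j). \]
\end{proposition}

\begin{proof}
Let $i\in\Z$ satisfy $|i-h|<C-\rho/2$, or equivalently $B+\rho<i<A+C$. Then~\eqref{eq:three} holds for $i$, and Lemma~\ref{lemma:res} applies to each of its three terms.

Since $R(\mathrm{e}^y)=\mu y^{-2}\mathrm{e}^{\rho y/2}\bigl(1+O(y^2)\bigr)$, the pole at $1$ contributes $\mu(i-\rho/2)$ to $R_i$. Its total contribution to $\delta_i$ is therefore $\mu(B+C+\rho/2-i)=\mu(h-i)$. Hence
\[ \delta_i=\mu(h-i)+\sum_{\zeta\ne1}\alpha_\zeta(1-\zeta^B-\zeta^C)\zeta^{-i}. \]
Set $u=2(h-j)\in\N$. We may take both $i=j$ and $i=j+u$. By~\eqref{eq:anti},
\[ 2\delta_j=\delta_j-\delta_{j+u}=\mu u+\sum_{\zeta\ne1}\alpha_\zeta(1-\zeta^B-\zeta^C)\zeta^{-j}(1-\zeta^{-u}). \]
The result follows because $|1-\zeta^{-u}|\le u|1-\zeta|$.
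\end{proof}

\section{Roots of unity}\label{sec:poles}

We now bound $\epsilon$. Let $\zeta\ne1$ satisfy $\zeta^{F_i}=1$ for some $i\in\N$. The \emph{rank} of $\zeta$ is the least such $i$. If $\zeta$ has rank $d$ then $d\ge3$ and, by~\eqref{eq:gcd}, $\zeta^{F_i}=1$ if and only if $d$ divides $i$.

\begin{definition}
Given $d\ge3$, write $n=kd+n_0$ and $m=k'd+m_0$ where $0\le m_0,n_0<d$. We say that $d$ is \emph{polar} if $m_0+n_0\le2$. In this case we set
\[ M_d=\prod_{\substack{m<i\le N-3\\ d\mid i}}F_i\Bigm/\prod_{\substack{3\le i\le n\\ d\mid i}}F_i,
\qquad w_d=\begin{cases}3&\text{if $m_0=n_0=0$,}\\ 1&\text{otherwise.}\end{cases} \]
\end{definition}

Since $n\ge3$, every polar $d$ satisfies $d\le n$.

\begin{lemma}\label{lemma:residue}
Let $\zeta$ have rank $d$. Then $\zeta$ is a pole of $R$ if and only if $d$ is polar. In this case $|1-\zeta^B-\zeta^C|\le w_d$ and
\[ \bigl|(1-\zeta)\alpha_\zeta\bigr|=M_d\,\Bigl|\frac{1-\zeta}{1-\zeta^{F_{d-1}}}\Bigr|^e, \]
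where $e\in\{0,1,2\}$ depends only on $m$, $n$ and $d$. If $m=n=d$ then $e=0$.
\end{lemma}

\begin{proof}
We work with
\[ (1-q)R=\frac{\prod_{i=m+1}^{N-3}(1-q^{F_i})}{\prod_{i=3}^n(1-q^{F_i})}. \]
Exactly $k$ factors of the denominator vanish at $\zeta$, and exactly $k+\lfloor(m_0+n_0-3)/d\rfloor$ factors of the numerator. This proves the first claim. Suppose that $d$ is polar. If $m_0+n_0$ is $1$ or $2$ then $\zeta^B=1$ or $\zeta^C=1$, respectively, and so $|1-\zeta^B-\zeta^C|=1$. In every case this modulus is at most $3$.

A vanishing factor $1-q^{F_i}$ is asymptotic to $F_i(1-q/\zeta)$ as $q\to\zeta$. These factors account for $M_d$. For the others, set $v_i=|1-\zeta^{F_i}|$ and $\sigma_j=v_{jd+1}$. Running the Fibonacci recurrence forwards and backwards from $F_{jd}\equiv0$ mod $F_d$ gives
\[ F_{jd+i}\equiv F_{jd+1}F_i,\qquad F_{jd-i}\equiv(-1)^{i+1}F_{jd+1}F_i\pmod{F_d}. \]
Hence $v_{jd+i}=v_{jd-i}$ for $0\le i\le jd$. We draw three conclusions.
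\begin{itemize}
\item[(a)] The product $\Pi$ of the $v_i$ over $jd<i<(j+1)d$ is independent of $j$.
\item[(b)] Since $F_1=F_2$, we have $v_{jd+1}=v_{jd+2}=\sigma_j$ and, if $j\ge1$, $v_{jd-1}=v_{jd-2}=\sigma_j$.
\item[(c)] Reflecting about $(j+1)d$ gives $\sigma_{j+2}=\sigma_j$. So $\sigma_j$ is $\sigma_0=|1-\zeta|$ for even $j$, and $\sigma_1=|1-\zeta^{F_{d-1}}|$ for odd $j$.
\end{itemize}
The non-vanishing factors of the numerator are indexed by the non-multiples of $d$ between $k'd$ and $(k+k')d$, omitting the first $m_0$ and the last $2-m_0-n_0$. Their product therefore has modulus $\Pi^k/(\sigma_{k'}^{m_0}\sigma_{k+k'}^{2-m_0-n_0})$. For the denominator the corresponding modulus is $\Pi^k\sigma_k^{n_0}/\sigma_0^2$. The quotient is
\[ \frac{\sigma_0^2}{\sigma_{k'}^{m_0}\,\sigma_k^{n_0}\,\sigma_{k+k'}^{2-m_0-n_0}}. \]
By (c) this equals $(\sigma_0/\sigma_1)^e$, with $e$ as claimed.
\end{proof}

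\begin{lemma}\label{lemma:sum}
If $d$ is polar then the poles of rank $d$ contribute at most $w_dF_{d-1}F_{d-2}M_d$ to $\mu\epsilon$.
\end{lemma}

\begin{proof}
Let $T_e$ be the sum of $|(1-\zeta)/(1-\zeta^{F_{d-1}})|^e$ over all $\zeta\ne1$ with $\zeta^{F_d}=1$. By Lemma~\ref{lemma:residue} it suffices to show that $T_e\le F_{d-1}F_{d-2}$ for $e\in\{0,1,2\}$. First,
\[ T_0=F_{d-1}+F_{d-2}-1\le F_{d-1}F_{d-2}. \]
Next set $\xi=\zeta^{F_{d-1}}$. By Cassini's identity $\zeta=\xi^{\pm F_{d-1}}$, and $\xi$ runs over the same roots of unity as $\zeta$. Hence, by Parseval's identity,
\[ T_2=\sum_{\xi\ne1}\bigl|1+\xi+\cdots+\xi^{F_{d-1}-1}\bigr|^2=F_dF_{d-1}-F_{d-1}^2=F_{d-1}F_{d-2}. \]
Finally $T_1^2\le T_0T_2$ by the Cauchy--Schwarz inequality.
\end{proof}

\begin{lemma}\label{lemma:ratio}
If $d$ is polar then $\mu/M_d\ge(F_m/2)^{n-2-\lfloor n/d\rfloor}$.
\end{lemma}

\begin{proof}
The quotient $\mu/M_d$ is the product of the $F_i$ over the first $n-2-k$ non-multiples $i$ of $d$ exceeding $m$, divided by the same product over the first $n-2-k$ non-multiples exceeding $2$. The $p$th indices in these lists are
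\[ m+p+\Bigl\lfloor\frac{m_0+p-1}{d-1}\Bigr\rfloor\quad\text{and}\quad 2+p+\Bigl\lfloor\frac{p+1}{d-1}\Bigr\rfloor. \]
Since $d-1\ge2$, the first exceeds the second by at least $m-3$. For $i\ge3$, equation~\eqref{eq:add} gives
\[ F_{i+m-3}=F_{m-2}F_i+F_{m-3}F_{i-1}\ge\bigl(F_{m-2}+\tfrac12F_{m-3}\bigr)F_i=\tfrac12F_mF_i. \]
So each of the $n-2-k$ ratios is at least $F_m/2$.
\end{proof}

Combining the last two lemmas, we obtain
\begin{equation}\label{eq:bound}
\epsilon\le\sum_{d\text{ polar}}w_dF_{d-1}F_{d-2}\Bigl(\frac2{F_m}\Bigr)^{n-2-\lfloor n/d\rfloor}.
\end{equation}

\begin{proposition}\label{prop:small}
If $m\ge n\ge4$ and $m\ge5$ then $\epsilon<1$.
\end{proposition}

\begin{proof}
Suppose that $n\ge7$. We have $\sum_{d=3}^nF_{d-1}F_{d-2}\le F_{n-1}^2$: this holds when $n=3$ and $n=4$, and the identity $F_{n-1}^2+F_nF_{n-1}+F_{n+1}F_n=F_{n+1}^2$ carries it from $n$ to $n+2$. Since $n-2-\lfloor n/3\rfloor\ge3$ and $F_m\ge F_n\ge13$, the bound~\eqref{eq:bound} gives
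\begin{equation}\label{eq:large}
\epsilon\le3F_{n-1}^2\Bigl(\frac2{F_m}\Bigr)^{n-2-\lfloor n/3\rfloor}\le\frac{24F_{n-1}^2}{F_n^3}\le\frac{24}{13}\cdot\frac49<1.
\end{equation}
For the remaining cases, note that $F_{d-1}F_{d-2}$ is $1,2,6,15$ when $d=3,4,5,6$, and that $w_d=1$ unless $d$ divides both $m$ and $n$. Set $z=F_m/2$.

Suppose that $n=6$. By~\eqref{eq:bound}, $\epsilon\le3z^{-2}+(2+6+45)z^{-3}$. If $m\ge7$ then $z\ge13/2$ and this is less than $1$. If $m=6$ then $z=4$ and $d=4$ is not polar, so $\epsilon\le3/16+51/64=63/64$.

Suppose that $n=5$. By~\eqref{eq:bound}, $\epsilon\le9z^{-2}$ if $5\nmid m$, and $\epsilon\le21z^{-2}$ if $5\mid m$. This suffices for $m\ge6$. If $m=5$ then $\mu=52/15$ and the polar ranks are $4$ and $5$, with $M_4=1/3$ and $M_5=1/5$. By Lemma~\ref{lemma:sum}, rank $4$ contributes at most $2/3$ to $\mu\epsilon$. By the last statement in Lemma~\ref{lemma:residue}, each of the four poles of rank $5$ contributes at most $3/5$. Hence $\mu\epsilon\le46/15<\mu$.

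Suppose that $n=4$. Then $\mu=F_{m+1}/6$, and the only possible polar ranks are $3$ and $4$, with $M_3=1/2$ and $M_4=1/3$. We apply Lemma~\ref{lemma:sum}. If $4\nmid m$ then $\mu\epsilon\le1/2+2/3=7/6$, while $\mu\ge8/6$. If $4\mid m$ then $\mu\epsilon\le1/2+2$, while $m\ge8$ and so $\mu\ge34/6$.
\end{proof}

\section{Unimodality}\label{sec:unimodal}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We fix $m$ and use induction on $n\le m$.

The polynomial $P_{m,1}=[F_{m+1}]$ is unimodal, and strictly so if and only if $m\le2$. When $n=2$ we have $(1-q)P_{m,2}=[F_{m+1}](1-q^{F_{m+2}})$ and $h(P_{m,2})=F_{m+1}+(F_m-1)/2$. Thus, for $0\le j<h(P_{m,2})$, the coefficient $\delta_j(P_{m,2})$ is $1$ if $j<F_{m+1}$ and $0$ otherwise. So $P_{m,2}$ is unimodal, and strictly so if and only if $m=2$.

Let $n=3$. Then $R=1/\bigl((1-q)(1-q^2)\bigr)$, so $R_j=\lfloor j/2\rfloor+1$ for $j\ge0$, and $h=A-3/2$. By~\eqref{eq:three},
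\begin{align*}
\delta_{A-2}&=\lfloor A/2\rfloor-\lfloor B/2\rfloor-\lfloor C/2\rfloor,\\
\delta_{A-3}&=\lfloor(A-1)/2\rfloor-\lfloor(B-1)/2\rfloor-\lfloor(C-1)/2\rfloor.
\end{align*}
The first of these is $0$ or $1$, and their sum is $(A-1)-(B-1)-(C-1)=1$. Hence one is $0$ and the other is $1$. By Corollary~\ref{cor:reduce}, $P_{m,3}$ is unimodal, and it is not strictly unimodal. The calculation in \S\ref{subsec:44} now gives the same conclusion for $P_{4,4}$.

In the remaining cases $n\ge4$ and $m\ge5$. Suppose that $0<h-j\le F_n$. By~\eqref{eq:width} and Propositions~\ref{prop:central} and~\ref{prop:small}, we have $\delta_j\ge(1-\epsilon)\mu(h-j)>0$. Since $P_{m,n-1}$ is unimodal by induction, Corollary~\ref{cor:reduce} shows that $P_{m,n}$ is strictly unimodal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mult}]
By \S\ref{subsec:reps} the multiplicity is $\delta_j$, where $h-j=(r+1)/2$. By~\eqref{eq:width}, Proposition~\ref{prop:central} applies to this $j$. The theorem follows from~\eqref{eq:large}, because $\mu=\dim V_{m,n}/(ABC)$.
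\end{proof}

We remark that the $q$-Fibonacci analogue of a multinomial coefficient is a product of polynomials $P_{m,n}$. It is therefore the character of a tensor product, and so is also unimodal.

\section{Regular difference multisets}\label{sec:regular}

\subsection{Passing to Lucas analogues}

\begin{definition}
A difference multiset $X/Z$ is \emph{regular} if $|X|=|Z|$ and, for every additive submonoid $\Sigma$ of $\N_0$, at least as many elements of $X$ as of $Z$ lie in $\Sigma$, counting with multiplicity.
\end{definition}

This condition is unaffected by cancelling an element common to $X$ and $Z$. The next lemma is known; see \cite{BS}, and compare Dixmier's criterion as stated in \cite{BDP}. We include the short proof.

\begin{lemma}\label{lemma:hsop}
Let $X$ and $Z$ be multisubsets of $\N$ of size $r$. Grade $\C[y_1,\ldots,y_r]$ by giving the variables the degrees in $Z$. Then $X/Z$ is regular if and only if there are homogeneous polynomials $g_1,\ldots,g_r$, with the degrees in $X$, whose only common zero is the origin. In this case $\prod_{x\in X}[x]/\prod_{z\in Z}[z]\in\N_0[q]$.
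\end{lemma}

\begin{proof}
Suppose that the $g_i$ exist. Given $\Sigma$, set to zero all variables whose degrees are not in $\Sigma$. Every $g_i$ whose degree is not in $\Sigma$ then vanishes. The remaining $g_i$ cut out the origin, so are at least as numerous as the remaining variables.

Conversely, suppose that $X/Z$ is regular. Let $\mathcal G$ be the vector space of all tuples $(g_1,\ldots,g_r)$ with the given degrees. For a non-empty subset $I$ of $\{1,\ldots,r\}$, let $T_I$ be the set of points of $\C^r$ with support $I$. At least $|I|$ elements of $X$ are degrees of monomials in the $y_i$ for $i\in I$. So vanishing at a given point of $T_I$ imposes at least $|I|$ independent linear conditions on $\mathcal G$. The variety of pairs consisting of a tuple and a common zero in $T_I$ thus has dimension at most $\dim\mathcal G$. The non-empty fibres of its projection to $\mathcal G$ are stable under the weighted action of $\C^\times$, and so have positive dimension. Hence this projection is not dominant, and a general tuple has no common zero in any $T_I$.

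Finally, such $g_i$ form a regular sequence, and $\prod_x[x]/\prod_z[z]$ is the Hilbert series of the finite-dimensional algebra $\C[y_1,\ldots,y_r]/(g_1,\ldots,g_r)$.
\end{proof}

\begin{proposition}\label{prop:transfer}
Let $U$ be a Lucas sequence. If $X/Z$ is regular then so is $\{U_x:x\in X\}/\{U_z:z\in Z\}$. In particular $\prod_{x\in X}[U_x]/\prod_{z\in Z}[U_z]\in\N_0[q]$.
\end{proposition}

\begin{proof}
Let $\Sigma$ be a submonoid of $\N_0$. By~\eqref{eq:add}, $\{i\in\N_0:U_i\in\Sigma\}$ is also a submonoid. Apply the regularity of $X/Z$ to it, and then use Lemma~\ref{lemma:hsop}.
\end{proof}

\subsection{Pyramids}
The polynomials in the next proof express the absence of logarithms in the solutions of a differential equation, as in \cite{FFR}.

\begin{proposition}\label{prop:pyramid}
For any integers $0\le x_0<\cdots<x_\ell$, the difference multiset $\{x_j-x_i:0\le i<j\le\ell\}/\{1^\ell,2^{\ell-1},\ldots,\ell\}$ is regular.
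\end{proposition}

\begin{proof}
Let $\theta=y\,\mathrm{d}/\mathrm{d}y$ and consider the operator $L=\sum_{r=0}^\ell y^rp_r(\theta)$. Here $p_0(\theta)=\prod_{i=0}^\ell(\theta-x_i)$ and, for $r\ge1$, $p_r$ is a polynomial of degree at most $\ell-r$. We regard the $\ell+1-r$ coefficients of $p_r$ as variables of degree $r$.

For each $i$ we define a series $f_i=\sum_{u\ge0}c_{iu}y^{x_i+u}$ recursively. Set $c_{i0}=1$, and $c_{iu}=0$ for $u<0$. For $u\ge1$, the coefficient of $y^{x_i+u}$ in $Lf_i$ is
\[ p_0(x_i+u)c_{iu}+\sum_{r=1}^\ell p_r(x_i+u-r)c_{i,u-r}. \]
If $x_i+u$ is not one of the $x_j$, choose $c_{iu}$ to make this zero. If $x_i+u=x_j$, set $c_{iu}=0$ and let $g_{ij}$ be the displayed expression. By induction $c_{iu}$ is homogeneous of degree $u$ in the variables, and $g_{ij}$ is homogeneous of degree $x_j-x_i$. By Lemma~\ref{lemma:hsop} it suffices to show that the $g_{ij}$ have no common zero except the origin.

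Take a non-zero common zero, and let $b\ge1$ be greatest such that $p_b\ne0$. We have $Lf_i=0$ for all $i$. Fix $K>x_\ell$. Deleting the terms of degree $K$ or more from $f_0,\ldots,f_\ell$ leaves $\ell+1$ linearly independent polynomials, which $L$ maps into the span of $y^K,\ldots,y^{K+b-1}$. So $L$ annihilates a space of polynomials of dimension at least $\ell+1-b$, and this space contains polynomials of $\ell+1-b$ different degrees. Comparing leading terms shows that each such degree is a root of $p_b$. This contradicts $\deg p_b\le\ell-b$.
\end{proof}

\subsection{Catalan numbers}

\begin{proposition}\label{prop:Catalan}
Let $m$, $n\in\N$ and let $g=\gcd(m,n)$. The difference multiset $\{g,m+1,\ldots,m+n-1\}/\{1,\ldots,n\}$ is regular.
\end{proposition}

\begin{proof}
Let $N=m+n$, let $\Sigma$ be a submonoid of $\N_0$, and let $\nu(j)=|\Sigma\cap\{1,\ldots,j\}|$. Let $b$ be the greatest element of $\Sigma$ not exceeding $m$. The map $i\mapsto b+i$ is an injection from $\Sigma\cap\{1,\ldots,n\}$ to $\Sigma\cap\{m+1,\ldots,N\}$. Hence $\nu(N)\ge\nu(m)+\nu(n)$. This gives the required inequality unless equality holds and $N\in\Sigma$. In that case we must show that $g\in\Sigma$.

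The injection is then a bijection with $N$ in its image, so $b=m$. Hence, for $0\le i\le n$, we have $i\in\Sigma$ if and only if $i+m\in\Sigma$. By symmetry, for $0\le i\le m$, we have $i\in\Sigma$ if and only if $i+n\in\Sigma$. Therefore $\Sigma\cap\{0,\ldots,N-1\}$ is closed under addition of $m$ modulo $N$. It contains $0$, and so it contains $g$.
\end{proof}

For Weyl groups we use the following consequence of the representation theory of rational Cherednik algebras; see \cite{BEG, GG} and the account in \cite{RS}. \emph{Let $W$ be an irreducible Weyl group with complexified reflection representation $V$, and let $a\in\N$ be coprime to the Coxeter number of $W$. Then there is a $W$-equivariant polynomial map $\Theta:V\to V$, homogeneous of degree $a$, such that $\Theta^{-1}(0)=\{0\}$.}

\begin{proof}[Proof of Theorem~\ref{thm:positive}]
By Proposition~\ref{prop:transfer}, it suffices to show in each case that the difference multiset of indices is regular. For (i) this follows from~\eqref{eq:pyramid} and Proposition~\ref{prop:pyramid}. For (ii) it is Proposition~\ref{prop:Catalan}.

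For (iii), recall that $\C[V]^W$ is a polynomial ring on invariants $f_i$ of degrees $e_i+1$. By Solomon's theorem \cite{Solomon}, the $\mathrm{d}f_i$ generate the invariant polynomial $1$-forms as a module over this ring. Let $I$ be the ideal of $\C[V]$ generated by the components of $\Theta$. Contraction with $\Theta$ is an equivariant surjection from the polynomial $1$-forms onto $I$. Taking invariants, we see that $I^W$ is generated by the polynomials $\mathrm{d}f_i(\Theta)$, which have degrees $a+e_i$. The quotient $\C[V]^W/I^W$ embeds in $\C[V]/I$, and so is finite-dimensional. By Lemma~\ref{lemma:hsop}, $\{a+e_i\}/\{e_i+1\}$ is regular.
\end{proof}

\section{Other Lucas sequences}\label{sec:Lucas}

For every Lucas sequence except the Fibonacci numbers, the greatest element of the difference multiset outweighs all the others together.

\begin{lemma}\label{lemma:dominant}
Let $S_k=U_0+\cdots+U_{k-1}$. If $(s,t)\ne(1,1)$ then $S_k\le U_k$ for all $k\in\N$.
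\end{lemma}

\begin{proof}
This is clear for $k\le2$. Let $k\ge2$ and use induction. If $s\ge2$ then $U_{k+1}\ge2U_k\ge U_k+S_k=S_{k+1}$. If $t\ge2$ then $U_{k+1}\ge U_k+2U_{k-1}\ge U_k+U_{k-1}+S_{k-1}=S_{k+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Lucas}]
By Theorem~\ref{thm:main} we may suppose that $(s,t)\ne(1,1)$. Let $P=P^U_{m,n}$, $h=h(P)$, $g=\gcd(m,n)$ and $A=U_{m+n}$. Let $Q=P/[A]=\sum_jQ_jq^j$, and let $\kappa$ be the degree of this rational function. Then $(1-q)P=(1-q^A)Q$, so $2h=A+\kappa$. Moreover $\kappa=S_{m+n}-S_{m+1}-S_{n+1}+1$. By Lemma~\ref{lemma:dominant},
\begin{equation}\label{eq:gap}
A-h=h-\kappa\ge\tfrac12(S_{m+1}+S_{n+1}-1)>0.
\end{equation}
Hence $\delta_j(P)=Q_j$ for all $j<h$. By Theorem~\ref{thm:positive}(ii), $[U_g]Q\in\N_0[q]$. If $U_g=1$ it follows that $P$ is unimodal.

Suppose that $U_g>1$. The poles of $Q$ are simple, and lie among the non-trivial $U_g$th roots of unity. Let $\zeta$ be a primitive such root. Since $U_i<U_g$ for $i<g$, equation~\eqref{eq:gcd} shows that $\zeta^{U_i}=1$ if and only if $g$ divides $i$. So the numerator and denominator of $P$ both vanish to order $n/g$ at $\zeta$. Thus $P(\zeta)\ne0$, and $\zeta$ is a pole of $Q$.

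By Lemma~\ref{lemma:res}, the sequence $(Q_j)_{j>\kappa}$ has period $U_g$, is not identically zero, and sums to zero over each period. Hence $Q_j<0$ for some $j$ with $\kappa<j\le\kappa+U_g$. Since $m,n\ge g\ge2$, both $S_{m+1}$ and $S_{n+1}$ are at least $U_g+1$, and so~\eqref{eq:gap} gives $j<h$. Therefore $P$ is not unimodal.
\end{proof}

We close with two questions that our methods leave open. The first is to construct $V_{m,n}$ directly, in a way that explains its Hermite reciprocity. The second is to decide for which $\lambda$ and $\ell$ the Fibonacci product in Theorem~\ref{thm:positive}(i) is unimodal. Theorem~\ref{thm:main} covers partitions with one row or one column, and Example~\ref{ex:ex} shows that some restriction is needed. Rectangles are the natural next case.

\end{document}
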